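\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\demph}[1]{\textbf{#1}}
\newcommand{\dg}{^{\circ}}

\title{The distribution of angles in a planar point set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1979, Conway, Croft, Erd\H{o}s and Guy asked what proportion $F(\alpha)$
of the angles determined by a large planar set must exceed $\alpha$, and what
proportion $G(\alpha)$ must fall below it. We determine $F$ exactly on two
intervals: it is $1/4$ for $60\dg < \alpha \leq 68\dg$, and $1/12$ for
$90\dg < \alpha \leq 96\dg$. Neither value persists beyond $72\dg$ and
$108\dg$, respectively. We also determine $G(\alpha)$ to within ten per cent
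as $\alpha \to 0$. These results solve only part of the problem. In
particular, the value of $F$ at a right angle remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the angles that a large set of points in the plane cannot
avoid. Any four points determine an angle of at least $90\dg$, and any five
determine an angle of at least $108\dg$. Averaging then shows that in a large
set, a positive proportion of all the angles are that big. The difficulty is
to find the least possible proportion.

\paragraph{The problem}
A set of $n$ points, no three collinear, determines $3\binom{n}{3}$ angles.
Let $f(n,\alpha)$ be the least possible number of these that are greater than
$\alpha$, and $g(n,\alpha)$ the least possible number that are less than
$\alpha$. Put
\[
F(\alpha) = \lim_{n\to\infty} \frac{f(n,\alpha)}{3\binom{n}{3}},
\qquad
G(\alpha) = \lim_{n\to\infty} \frac{g(n,\alpha)}{3\binom{n}{3}}.
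\]
The limits exist because both ratios increase with $n$, as one sees by
averaging over subsets.

Conway, Croft, Erd\H{o}s and Guy~\cite{CCEG} introduced these functions and
found the easy values: $F(\alpha) = 1/3$ for $\alpha < 60\dg$, and
$G(\alpha) = 2/3$ for $\alpha > 90\dg$. Elsewhere they obtained estimates,
among them $1/9 \leq F(90\dg) \leq 4/27$ and, for small $\alpha$ measured in
radians, $G(\alpha) \geq 2(\alpha/\pi)^3$.

\paragraph{Two plateaux}
Our main result evaluates $F$ on two intervals.

\begin{theorem*}
\begin{enumerate}[(i)]
\item $F(\alpha) = 1/4$ for $60\dg < \alpha \leq 68\dg$, whereas
$F(\alpha) \leq 19/81$ for $\alpha > 72\dg$.
\item $F(\alpha) = 1/12$ for $90\dg < \alpha \leq 96\dg$, whereas
$F(\alpha) \leq 2/27$ for $\alpha > 108\dg$.
\end{enumerate}
\end{theorem*}

Thus, in any large planar set, asymptotically at least a quarter of the
triangles have an angle greater than $96\dg$. Two short parallel segments,
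far apart, show that a quarter is best possible.

It is easy to see where the number $1/12$ comes from. Colour each pair of
points by the sign of its slope. By Goodman's theorem~\cite{Goodman},
asymptotically at least a quarter of the triangles are monochromatic. If the
axes are chosen at random, a triangle with no angle above
$90\dg + \epsilon$ is monochromatic with probability $O(\epsilon)$, so
$F(90\dg + \epsilon) \geq 1/12 - O(\epsilon)$. But this gives the exact value
of $F$ at no angle. The content of~(ii) is that there is no loss at all, over
an explicit interval independent of the number of points.

\paragraph{Tur\'an's problem}
The triangles with no large angle form a $3$-uniform hypergraph, and for
$\alpha < 108\dg$ it contains no complete hypergraph on five vertices.
Tur\'an conjectured that such hypergraphs have density at most $3/4 + o(1)$,
which would have implied the lower bound in~(ii). That conjecture has
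recently been disproved by Ma and Zhao~\cite{MZ}, so more geometry is needed.
We show that a certain six-vertex hypergraph, whose Tur\'an density was found
by Baber and Talbot~\cite{BT}, cannot be drawn with all its angles at most
$96\dg$. Part~(i) is proved in the same way, with a five-vertex hypergraph.

\paragraph{Small angles}
For $G$, we prove that
\[
0.290\ldots = \frac{1}{2\pi} + \frac{\pi}{24}
\leq \liminf_{\alpha\to0} \frac{G(\alpha)}{\alpha}
\leq \limsup_{\alpha\to0} \frac{G(\alpha)}{\alpha}
\leq \frac{1}{\pi} = 0.318\ldots.
\]
The term $1/2\pi$ is what the pigeonhole principle gives at each point
separately. The term $\pi/24$ reflects the fact that the points cannot all be
central.

\paragraph*{Earlier work}
The method of counting triangles by forbidding small hypergraphs is not new.
B\'ar\'any and F\"uredi~\cite{BF} applied it to almost similar triangles, and
it was developed by Balogh, Clemen and Lidick\'y~\cite{BCL}. The closest
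result to part~(i) is also in~\cite{BF}: the largest proportion of triangles
with all angles within $1\dg$ of $60\dg$ tends to $1/4$. It yields the value
of $F$ for $60\dg < \alpha < 60.5\dg$. We know of no published exact value of
$F$ at an obtuse angle.

\paragraph*{What is not proved}
We fall short of determining either function completely. We do not locate the
right-hand ends of the two plateaux, except for the second one in the case of
convex position. Nor do we decide whether $F(90\dg) = 4/27$.

\paragraph*{Structure of the paper}
Section~\ref{S_prelim} states the two results on hypergraphs that we use, and
Section~\ref{S_examples} gives the constructions. The two plateaux are
established in Sections~\ref{S_first} and~\ref{S_second}, and small angles
are treated in Section~\ref{S_small}. We finish with some open questions.

\paragraph*{Conventions}
A \demph{configuration} is a finite subset of the plane with no three points
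collinear. The angle $\angle pqr$ has vertex $q$ and lies between $0\dg$ and
$180\dg$. A triangle is \demph{$\alpha$-good} if all its angles are at most
$\alpha$.

\section{Hypergraph preliminaries}
\label{S_prelim}

A \demph{$3$-graph} is a set of three-element subsets, called edges, of a
finite set of vertices. For a $3$-graph $H$, let $\mathrm{ex}(n,H)$ be the
largest number of edges in a $3$-graph on $n$ vertices containing no copy of
$H$, induced or otherwise. The \demph{Tur\'an density} of $H$ is
$\pi(H) = \lim_{n\to\infty} \mathrm{ex}(n,H)/\binom{n}{3}$.

The following two theorems are our only external inputs. Both have
computer-assisted proofs using Razborov's flag algebras.

\begin{thm}[Lidick\'y, Mattes and Pfender~\cite{LMP}; Bodn\'ar, Le\'on, Liu
and Pikhurko~\cite{BLLP}]
\label{thm:C5}
The $3$-graph $C_5^- = \{123, 234, 345, 145\}$ has Tur\'an density $1/4$.
\end{thm}

\begin{thm}[Baber and Talbot~\cite{BT}, Section~2.4]
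\label{thm:BT}
The $3$-graph
\begin{align*}
T = \{&123, 124, 134, 234, 125, 135, 235, 145,\\
      &245, 126, 136, 146, 346, 256, 356, 456\}
\end{align*}
has Tur\'an density $3/4$.
\end{thm}

Note that $T$ consists of all triples from $\{1,\ldots,6\}$ except $345$,
$236$, $246$ and $156$.

We call a $3$-graph \demph{$\alpha$-realisable} if its vertices can be
identified with the points of a configuration in such a way that every edge
is an $\alpha$-good triangle. Nothing is required of the non-edges.

\begin{lem}
\label{lem:transfer}
If a $3$-graph $H$ is not $\alpha_0$-realisable, then
$F(\alpha) \geq (1 - \pi(H))/3$ for all $\alpha \leq \alpha_0$.
\end{lem}

\begin{proof}
In a configuration of $n$ points, the $\alpha_0$-good triangles form a
$3$-graph containing no copy of $H$. Hence at least
$\binom{n}{3} - \mathrm{ex}(n,H)$ triangles have an angle greater than
$\alpha_0$. Divide by $3\binom{n}{3}$ and let $n \to \infty$.
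\end{proof}

\section{Constructions}
\label{S_examples}

Here we prove all the upper bounds on $F$. We allow collinear triples while
describing a set, with the understanding that it is then perturbed to a
configuration. Since angles depend continuously on distinct points, this can
be done while changing every angle by as little as we please.

The first example is the standard iterated triangle, as in~\cite{BF}.

\begin{example}
\label{eg:iterated}
Let $\alpha > 60\dg$ and $\omega = e^{2\pi i/3}$. For small $\delta > 0$,
consider the $3^m$ points
\[
\sum_{j=1}^m \delta^j \omega^{a_j}
\qquad
(a \in \{0,1,2\}^m).
\]
The line through any two of them is parallel, up to an angle $O(\delta)$, to
a side of the triangle $1, \omega, \omega^2$. So the angles of each triangle
are close to $(60\dg,60\dg,60\dg)$, $(0\dg,60\dg,120\dg)$ or
$(0\dg,0\dg,180\dg)$, and at most one of them exceeds $\alpha$.

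Given three of the points, look at the first index at which their sequences
do not all agree. In $6$ of the $24$ possible cases the three digits are
distinct, and then the triangle is nearly equilateral. Letting
$m \to \infty$ gives $F(\alpha) \leq \frac13\cdot\frac34 = \frac14$.
\end{example}

The other examples are made of clusters. Take points $q_1, \ldots, q_m$,
positive weights $w_i$ summing to $1$, and a line $L_i$ through each $q_i$.
Put about $w_i n$ points on $L_i$, very close to $q_i$. Up to an arbitrarily
small error, the angles of a triangle are then as follows.
\begin{itemize}
\item If its vertices lie in three different clusters $i,j,k$, they are the
angles of $q_iq_jq_k$.
\item If two lie in cluster $i$ and one in cluster $j$, they are $0\dg$,
$\phi$ and $180\dg - \phi$, where $\phi \leq 90\dg$ is the angle between the
lines $L_i$ and $q_iq_j$.
\item If all three lie in one cluster, they are $0\dg$, $0\dg$ and $180\dg$.
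\end{itemize}

\begin{example}
\label{eg:two}
Let $\alpha > 90\dg$. Take two clusters of weight $1/2$, with both lines
perpendicular to $q_1q_2$. Only the triangles within a single cluster have an
angle greater than $\alpha$, and they have one each. Hence
$F(\alpha) \leq \frac13\cdot\frac14 = \frac1{12}$.
\end{example}

\begin{example}
\label{eg:72}
Let $\alpha > 72\dg$. Put $q_2, q_3, q_4$ in that order on a circle with
centre $q_1$, at intervals of $36\dg$. Give $q_1$ weight $1/3$ and the others
weight $2/9$. Let $L_1$ be the line $q_1q_3$, and let $L_i$ be the line
$q_iq_1$ for $i \neq 1$. Every angle $\phi$ is at most $72\dg$, and
$q_2q_3q_4$ has angles $18\dg, 18\dg, 144\dg$. The three triangles
$q_1q_iq_j$ are $72\dg$-good, and account for a proportion
$3\cdot6\cdot\frac13\cdot(\frac29)^2 = \frac8{27}$ of all triangles. Every
other triangle has at most one angle greater than $\alpha$, so
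$F(\alpha) \leq 19/81$.
\end{example}

\begin{example}
\label{eg:108}
Let $\alpha > 108\dg$. Let $q_1q_2q_3$ have angles $36\dg, 36\dg, 108\dg$ in
that order, and use equal weights. Take $L_1$ and $L_2$ perpendicular to the
angle bisectors at $q_1$ and $q_2$, and $L_3$ perpendicular to $q_3q_1$. A
triangle can fail to be $\alpha$-good only if it lies in a single cluster, or
has two vertices in the third cluster and one in the second. Each kind
accounts for a ninth of the triangles, so $F(\alpha) \leq 2/27$.
\end{example}

\section{The first plateau}
\label{S_first}

The angles of a $68\dg$-good triangle lie in $[44\dg, 68\dg]$. On that
interval, define
\[
\lambda(\theta) = \frac{\sin(68\dg + \theta)}{\sin 68\dg}.
\]
This function is positive, decreasing and log-concave, with
$\lambda(44\dg) = 1$ and $\lambda(68\dg) = 2\cos68\dg$. In particular,
$\lambda(68\dg)^2 > 0.561$.

\begin{lem}
\label{lem:ratio}
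If $pqr$ is $68\dg$-good and has angle $\theta$ at $p$, then
$\lambda(\theta) \leq |pq|/|pr| \leq 1/\lambda(\theta)$.
\end{lem}

\begin{proof}
The angles at $q$ and $r$ lie in $[112\dg - \theta, 68\dg]$, and
$\sin(112\dg - \theta) = \sin(68\dg + \theta)$. Now apply the sine rule.
\end{proof}

\begin{prop}
\label{prop:C5}
The $3$-graph $C_5^-$ is not $68\dg$-realisable.
\end{prop}

\begin{proof}
Suppose that $p_1, \ldots, p_5$ is a realisation, scaled so that
$|p_3p_4| = 1$. We study the triangle $p_1p_3p_4$. Write
\[
v = |p_1p_3|, \quad u = |p_1p_4|, \quad
\beta = \angle p_1p_3p_4, \quad \gamma = \angle p_1p_4p_3,
\]
so that
\begin{equation}
\label{eq:proj}
v\cos\beta + u\cos\gamma = 1, \qquad v\sin\beta = u\sin\gamma.
\end{equation}
The four angles
\[
\theta_1 = \angle p_1p_3p_2, \quad \theta_2 = \angle p_2p_3p_4, \quad
\phi_1 = \angle p_1p_4p_5, \quad \phi_2 = \angle p_5p_4p_3
\]
belong to good triangles. Applying Lemma~\ref{lem:ratio} to each,
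\begin{equation}
\label{eq:uv}
\lambda(\theta_1)\lambda(\theta_2) \leq v \leq
\frac{1}{\lambda(\theta_1)\lambda(\theta_2)},
\qquad
\lambda(\phi_1)\lambda(\phi_2) \leq u \leq
\frac{1}{\lambda(\phi_1)\lambda(\phi_2)}.
\end{equation}
In particular, $0.561 < u, v < 2$. Moreover, $\beta$ is either the difference
$|\theta_1 - \theta_2| \leq 24\dg$ or the sum
$\theta_1 + \theta_2 \geq 88\dg$. Likewise, $\gamma$ is the difference or the
sum of $\phi_1$ and $\phi_2$.

If both are differences then~\eqref{eq:proj} gives
$1 > 1.122\cos24\dg > 1.02$. If both are sums then it gives
$1 < 4\cos88\dg < 0.14$. So one is a sum and the other a difference. Since
the permutation $(2\,5)(3\,4)$ preserves $C_5^-$, we may assume that
$\beta = \theta_1 + \theta_2$ and $\gamma = |\phi_1 - \phi_2|$.

The smaller of $\phi_1$ and $\phi_2$ is then at most $68\dg - \gamma$. Hence
$u\,\lambda(68\dg)\lambda(68\dg - \gamma) \leq 1$ by~\eqref{eq:uv}, that is,
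\begin{equation}
\label{eq:upper}
u\sin(136\dg - \gamma) \leq \tfrac12\tan68\dg < 1.238.
\end{equation}
On the other hand, \eqref{eq:proj} and~\eqref{eq:uv} give
\begin{align*}
u\sin(136\dg - \gamma)
&= \sin44\dg + v\sin(\beta - 44\dg)\\
&\geq \sin44\dg +
\lambda(\theta_1)\lambda(\theta_2)\sin(\theta_1 + \theta_2 - 44\dg).
\end{align*}
The last term is a positive log-concave function of
$(\theta_1,\theta_2) \in [44\dg, 68\dg]^2$, so it is minimised at a corner of
the square. Its value is $\sin44\dg > 0.694$ at three of the corners, and
$\lambda(68\dg)^2\sin92\dg > 0.560$ at the fourth. So
$u\sin(136\dg - \gamma) > 1.254$, contradicting~\eqref{eq:upper}.
\end{proof}

\begin{thm}
\label{thm:first}
$F(\alpha) = 1/4$ for $60\dg < \alpha \leq 68\dg$.
\end{thm}

\begin{proof}
The upper bound is Example~\ref{eg:iterated}. The lower bound follows from
Theorem~\ref{thm:C5}, Lemma~\ref{lem:transfer} and
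Proposition~\ref{prop:C5}.
\end{proof}

\section{The second plateau}
\label{S_second}

\textbf{\textit{Throughout this section, `good' means $96\dg$-good.}} A
\demph{good quadruple} is a configuration of four points all of whose
triangles are good.

\begin{lem}
\label{lem:quad}
A good quadruple is the vertex set of a convex quadrilateral whose interior
angles lie in $[72\dg, 96\dg]$.
\end{lem}

\begin{proof}
A point inside a triangle sees some side at an angle of at least $120\dg$, so
the four points are in convex position. The interior angles are at most
$96\dg$ and sum to $360\dg$.
\end{proof}

In Example~\ref{eg:two}, two points of one cluster form a good quadruple with
any two points of the other. The next lemma is a rough converse: whenever
this pattern occurs, the second group of points lies well away from the
first, and more or less straight ahead of it.

\begin{lem}
\label{lem:five}
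Let $a,b,x,y,z$ be a configuration in which every triangle except possibly
$xyz$ is good. Then $x$, $y$ and $z$ lie on the same side of the line $ab$,
and each $p \in \{x,y,z\}$ satisfies
\[
\angle apb \leq 36\dg,
\qquad
48\dg \leq \angle bap \leq 96\dg,
\qquad
48\dg \leq \angle abp \leq 96\dg.
\]
\end{lem}

\begin{proof}
Write $A(p) = \angle bap$ and $B(p) = \angle abp$. Any two of $x,y,z$ form a
good quadruple with $a$ and $b$. If two of them, $p$ and $q$, lie on the same
side of $ab$ and $A(p) > A(q)$, then the resulting convex quadrilateral is
$abqp$. So by Lemma~\ref{lem:quad},
\begin{equation}
\label{eq:side}
B(p) < B(q), \qquad A(p) \geq 72\dg, \qquad B(q) \geq 72\dg.
\end{equation}

Some two of the three points do lie on the same side; call them $p$ and $q$
as above. Suppose that the third, $r$, lies on the other side. Then $ab$ is a
diagonal of the convex quadrilaterals on $\{a,b,p,r\}$ and $\{a,b,q,r\}$, so
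\[
A(p) + A(r) \leq 96\dg, \qquad B(q) + B(r) \leq 96\dg.
\]
By~\eqref{eq:side}, both $A(r)$ and $B(r)$ are at most $24\dg$. But then
$\angle arb \geq 132\dg$, a contradiction.

Thus, all three points lie on the same side. Rename them $p, m, q$ so that
$A(p) > A(m) > A(q)$. By~\eqref{eq:side},
\[
A(p) > A(m) \geq 72\dg, \qquad B(q) > B(m) \geq 72\dg.
\]
In particular, $\angle amb \leq 36\dg$.

Next we show that $\angle aqb \leq 36\dg$. This is immediate if
$A(q) \geq 72\dg$, so assume that $A(q) < 72\dg$. Let $m_0$ be the point on
the same side of $ab$ with $A(m_0) = B(m_0) = 72\dg$. It lies in the closed
triangle $abm$, hence in the convex quadrilateral $abqm$. Therefore
\[
\angle bqm_0 \leq \angle bqm \leq 96\dg.
\]
Since $A(q) < A(m_0)$ and $B(q) > B(m_0)$, the quadrilateral $abqm_0$ is also
convex. Its opposite angles at $a$ and $q$ sum to at most $168\dg$, so $q$
lies outside the circle through $a$, $b$ and $m_0$. Hence
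$\angle aqb < \angle am_0b = 36\dg$. Exchanging the roles of $a$ and $b$
gives $\angle apb \leq 36\dg$.

Finally, at each of the three points we now have $A + B \geq 144\dg$ and
$A, B \leq 96\dg$, so $A, B \geq 48\dg$.
\end{proof}

\begin{prop}
\label{prop:T}
The $3$-graph $T$ is not $96\dg$-realisable.
\end{prop}

\begin{proof}
Suppose that the vertices $1,2,3,4,5,6$ are realised by points
$a,b,x,y,z,c$, respectively, with $|ab| = 1$. Every triangle is then good,
except possibly $xyz$, $bcx$, $bcy$ and $acz$. So Lemma~\ref{lem:five}
applies to $a,b,x,y,z$, and we keep the notation $A$ and $B$ from its proof.
In addition, the triangles $abc$ and $bcz$ are good, and $\{a,c,x,y\}$ is a
good quadruple.

First suppose that the line $ab$ separates $c$ from $x$, $y$ and $z$. The
angle $\angle zbc$ is the smaller of $B(z) + B(c)$ and
$360\dg - B(z) - B(c)$. The latter is at least $168\dg$, so
$B(z) + B(c) \leq 96\dg$, giving $B(c) \leq 48\dg$. In the same way,
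\[
A(x) + A(c) \leq 96\dg, \qquad A(y) + A(c) \leq 96\dg.
\]
By~\eqref{eq:side}, one of $A(x)$ and $A(y)$ is at least $72\dg$, so
$A(c) \leq 24\dg$. But then $\angle acb \geq 108\dg$, a contradiction.

Now suppose that $c$ lies on the same side as $x$, $y$ and $z$. In the convex
quadrilateral on $\{a,c,x,y\}$, the interior angle at $a$ is the difference
between the largest and smallest of $A(c)$, $A(x)$ and $A(y)$. This
difference is at least $72\dg$, by Lemma~\ref{lem:quad}, so the smallest is
at most $24\dg$. As $A(x), A(y) \geq 48\dg$, we must have $A(c) \leq 24\dg$.
The other two angles of the good triangle $abc$ therefore lie in
$[60\dg, 96\dg]$. By the sine rule and Lemma~\ref{lem:five},
\[
|bc| \leq \frac{\sin24\dg}{\sin60\dg} < \frac12,
\qquad
|bz| \geq \frac{\sin48\dg}{\sin36\dg} > 1.
\]
Consider the triangle $bcz$. Its angle at $z$ is acute and has sine at most
$|bc|/|bz|$, so is less than $30\dg$. Its angle at $b$ is
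$|B(c) - B(z)| \leq 48\dg$. Hence its angle at $c$ exceeds $102\dg$, again a
contradiction.
\end{proof}

\begin{thm}
\label{thm:second}
$F(\alpha) = 1/12$ for $90\dg < \alpha \leq 96\dg$.
\end{thm}

\begin{proof}
The upper bound is Example~\ref{eg:two}. The lower bound follows from
Theorem~\ref{thm:BT}, Lemma~\ref{lem:transfer} and
Proposition~\ref{prop:T}.
\end{proof}

Theorems~\ref{thm:first} and~\ref{thm:second}, with Examples~\ref{eg:72}
and~\ref{eg:108}, prove the theorem stated in the introduction.

For points in convex position, the lower bound $1/12$ holds all the way to
$108\dg$, for an elementary reason.

\begin{prop}
\label{prop:convex}
A configuration of $2m$ points in convex position determines at least
$2\binom{m}{3}$ angles greater than $108\dg$.
\end{prop}

\begin{proof}
Number the points cyclically, and pair the $i$th with the $(i+m)$th. Any
three pairs span a convex hexagon. At least two of its interior angles exceed
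$108\dg$, since otherwise their sum would be less than
$5\cdot108\dg + 180\dg = 720\dg$. Each interior angle involves one point from
each of the three pairs, so different hexagons contribute different angles.
\end{proof}

\section{Small angles}
\label{S_small}

\textbf{\textit{In this section, angles are measured in radians.}}

A point is the vertex of few small angles only if the other points are spread
evenly around it. But for each direction, the number of points to the left of
a given point takes every possible value exactly once. This observation is
basic to the allowable sequences of Goodman and Pollack~\cite{GP}. We combine
it with a discrete Wirtinger inequality, much as Rahman, Vir\'ag and
Vizer~\cite{RVV} bound the energy of a path of permutations.

\begin{thm}
\label{thm:small}
Let $k \geq 2$ be an integer.
\begin{enumerate}[(i)]
\item If $\alpha \geq \pi/k$ then
$G(\alpha) \geq \dfrac{1}{2k} + \dfrac{k}{6}\sin^2\dfrac{\pi}{2k}$.
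\item If $\alpha < \pi/k$ then $G(\alpha) \leq \dfrac1k - \dfrac1{3k^2}$.
\end{enumerate}
\end{thm}

\begin{proof}
For~(i), take a configuration of $n$ points. Choose directions
$\theta_j = \theta_0 + j\pi/k$ ($j \in \mathbb{Z}/2k$), none parallel to a
line through two of the points. For a point $z$ of the configuration, let
$n_j$ be the number of points in the open sector at $z$ between $\theta_j$
and $\theta_{j+1}$. Put
\[
u_j = n_j + n_{j+1} + \cdots + n_{j+k-1} - \tfrac12(n-1).
\]
Then $u_{j+k} = -u_j$ and $n_j - n_{j+k} = u_j - u_{j+1}$. The first identity
means that only odd frequencies occur in the Fourier expansion of $u$ on
$\mathbb{Z}/2k$. So by Parseval's identity,
\[
\sum_{j=0}^{k-1} (u_j - u_{j+1})^2
\geq 4\sin^2\frac{\pi}{2k} \sum_{j=0}^{k-1} u_j^2.
\]
Together with the Cauchy--Schwarz inequality, this gives
\begin{align*}
\sum_{j=0}^{2k-1} n_j^2
&= \frac12\sum_{j=0}^{k-1}(n_j + n_{j+k})^2
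 + \frac12\sum_{j=0}^{k-1}(n_j - n_{j+k})^2\\
&\geq \frac{(n-1)^2}{2k} + 2\sin^2\frac{\pi}{2k}\sum_{j=0}^{k-1} u_j^2.
\end{align*}

Now let $z$ vary. For fixed $j$, the quantity $u_j + \frac12(n-1)$ counts the
points to the left of the line through $z$ in direction $\theta_j$. It
therefore takes each of the values $0, \ldots, n-1$ once, and
$\sum_z u_j^2 = n(n^2-1)/12$. Two points in the same sector at $z$ make an
angle less than $\pi/k$ there. Hence the number of angles less than $\alpha$
is at least
\[
\sum_z \sum_{j=0}^{2k-1} \binom{n_j}{2}
\geq \frac{n^3}{2}
\left(\frac{1}{2k} + \frac{k}{6}\sin^2\frac{\pi}{2k}\right) - O(n^2),
\]
proving~(i).

For~(ii), divide the points equally among $k$ very short, equally spaced arcs
of a circle. The angle $\angle xzy$ is half the angular length of the arc
from $x$ to $y$ that avoids $z$. So it can be less than $\alpha$ only if $x$
and $y$ lie in the same short arc and $z$ does not lie between them in that
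arc. The proportion of angles of this kind tends to $1/k - 1/(3k^2)$.
\end{proof}

Taking $k = \lceil \pi/\alpha \rceil$ in~(i) and
$k = \lceil \pi/\alpha \rceil - 1$ in~(ii) gives the asymptotic bounds stated
in the introduction.

\section{Open questions}

(1)~Do the two plateaux extend to $72\dg$ and $108\dg$?
Examples~\ref{eg:72} and~\ref{eg:108} show that they extend no further, and
Proposition~\ref{prop:convex} is some evidence in the second case. Is $F$
locally constant away from a countable set?

(2)~Is $F(90\dg) = 4/27$? The question was recently raised again, in
probabilistic form, by Drivas and Retakh~\cite{DR}. No four points span four
acute triangles, so a positive answer would follow from Tur\'an's tetrahedron
conjecture. The best bound known for that conjecture~\cite{JPILY} gives
$F(90\dg) > 0.1474$, against $4/27 = 0.1481\ldots$.

(3)~Is $G(\alpha)$ asymptotic to $\alpha/\pi$ as $\alpha \to 0$? Our lower
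bound uses only the orders in which the points project onto lines, and we
expect that closing the gap will require more.

\end{document}
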